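# Amicable numbers, quasi-amicable numbers and consecutive equal totients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L(x)=\exp(\log x\log_3x/\log_2x)$, where $\log_j$ is the $j$-fold logarithm. We prove that there are at most $x/L(x)^{3/2+o(1)}$ amicable numbers up to $x$. The best previous exponent was $1/2$. The same bound holds for $\sigma(n)=\sigma(n')=n+n'+\delta$ whenever $\delta$ is not the sum of a harmonious pair, which answers a question of Kozek, Luca, Pollack and Pomerance. It also holds for $\varphi(n)=\varphi(n+1)$.

## 1. Introduction

We study two equations in positive integers $n,n'$:

$$\sigma(n)=\sigma(n')=n+n'+\delta\qquad(\delta\in\mathbb Z\text{ fixed}),\tag{A}$$

$$f(n)=f(n'),\quad |n-n'|=k\qquad(k\ge1\text{ and }f\in\{\varphi,\sigma\}\text{ fixed}).\tag{S}$$

For (A) we put $f=\sigma$. A *solution* is an ordered pair $(n,n')$, and its *value* is $v=f(n)=f(n')$. We write $r(v)=\#f^{-1}(v)$.

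Distinct $n,n'$ satisfying (A) form a *$\delta$-amicable pair*. These are the amicable pairs when $\delta=0$, and the quasi-amicable (betrothed) pairs when $\delta=1$. Let $A_\delta(x)$ count the integers up to $x$ that belong to such a pair. Integers $m,m'$ form a *harmonious pair* if $m/\sigma(m)+m'/\sigma(m')=1$.

### Previous results

**Amicable numbers.** Erdős [2] proved $A_0(x)=o(x)$. Pomerance [15, 16] eventually obtained $A_0(x)\le x\exp(-(\frac12+o(1))\sqrt{\log x\log_3x})$. The record, from October 2026, is
$$A_0(x)\le x/L(x)^{1/2+o(1)}.$$
It appears in Pollack [11], who credits the proof to ChatGPT Astra and gives a heuristic for $A_0(x)=x/L(x)^{2+o(1)}$.

**The case $\delta\neq0$.** Pollack [8] proved $A_1(x)=o(x)$. Pollack and Pomerance [12] proved $A_\delta(x)\le x/(\log x)^{1/6+o(1)}$ and conjectured that $A_\delta(x)\ll x/(\log x)^B$ for every $B$. Kozek, Luca, Pollack and Pomerance [6] observed that sums of harmonious pairs obstruct this conjecture. They asked whether it holds for all other $\delta$.

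**Equation (S).** Erdős, Pomerance and Sárközy [3] bounded the number of $n\le x$ with $\varphi(n)=\varphi(n+1)$ by $x\exp(-(\log x)^{1/3})$. Graham, Holt and Pomerance [4] treated general $k$, outside certain parametric families. Outside such families, Yamada [17] obtained $x\exp(-(2^{-1/2}+o(1))\sqrt{\log x\log_3x})$ for both $\varphi$ and $\sigma$. For $\varphi$, Li [7] improved this to $x\exp(-(\frac12+o(1))\sqrt{\log x\log_2x})$.

### New results

Write $f(p)=p+\xi$ for primes $p$, so that $\xi=\pm1$. Suppose a solution has $n=pm$ and $n'=p'm'$, with primes $p\nmid m$ and $p'\nmid m'$. Then $n=vm/f(m)-\xi m$, and likewise for $n'$. So for (A) and (S) respectively,

$$v\Big(\frac m{\sigma(m)}+\frac{m'}{\sigma(m')}-1\Big)=m+m'-\delta,\qquad
v\Big(\frac m{f(m)}-\frac{m'}{f(m')}\Big)=\xi(m-m')+(n-n').\tag{1}$$

Call a solution *special* if it has such a representation in which the coefficient of $v$ vanishes. These are the known parametric families. Call all other solutions *sporadic*.

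**Theorem 1.** *For each of the equations (A) and (S), the number of sporadic solutions with $n\le x$ is at most $x/L(x)^{3/2+o(1)}$ as $x\to\infty$.*

**Corollary 2.**

1. *If $\delta$ is not the sum of a harmonious pair, then $A_\delta(x)\le x/L(x)^{3/2+o(1)}$. In particular, this bound holds for amicable and for quasi-amicable numbers.*
2. *The reciprocal sum of the $\delta$-amicable numbers converges if and only if $\delta$ is not the sum of an amicable pair.*
3. *For fixed odd $k$, at most $x/L(x)^{3/2+o(1)}$ integers $n\le x$ satisfy $\varphi(n)=\varphi(n+k)$.*

*Proof.* By (1), a special solution of (A) comes from a harmonious pair with $m+m'=\delta$. This gives part 1.

For part 2, there are finitely many such pairs $m,m'$, and $\sigma(m)(p+1)=\sigma(m')(p'+1)$. If $\sigma(m)\ne\sigma(m')$, Brun's sieve gives $O(x/\log^2x)$ solutions. If $\sigma(m)=\sigma(m')$, then $p=p'$, and $n\ne n'$ forces $m,m'$ to be amicable. Conversely, an amicable pair with sum $\delta$ gives the solutions $(pm,pm')$ for all primes $p\nmid mm'$.

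For part 3, the equality $m/\varphi(m)=m'/\varphi(m')$ forces $m$ and $m'$ to have the same prime factors. By (1) it also forces $|m-m'|=k$, which is impossible for odd $k$. ∎

Part 1 answers the question from [6]. We do not reach the conjectured exponent $2$ for amicable numbers.

The main step is a structure theorem: apart from a set of solutions smaller than $x$ by a power, the fibre over $v$ has nearly maximal size.

**Theorem 3.** *Fix one of the equations (A), (S). For every $\varepsilon>0$ there is $\gamma>0$ such that only $O(x^{1-\gamma})$ sporadic solutions have $v\le x$ and $r(v)\le x^{1-\varepsilon}$.*

At most $x^{1/2+o(1)}$ values $v\le x$ have $r(v)>x^{1/2}$. So Theorem 3 also shows that, for some $\gamma>0$, only $O(x^{1-\gamma})$ integers up to $x$ are sums of amicable pairs.

### Method and credit

Section 2 uses the idea by which Banks, Friedlander, Pomerance and Shparlinski [1, §2] count integers with a smooth totient. One applies Rankin's trick, then bounds the resulting sum over shifted primes by a second Euler product. Related arguments appear in [10, 11, 14]. This shows that the large fibres together contain at most about $x/L(x)$ integers.

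Section 3 saves a further factor $L(x)^{1/2}$ inside each fibre, by a large sieve argument of Bombieri–Vinogradov type.

Sections 4–6 prove Theorem 3 by an entropy argument. The use of (1) to recover a solution from its cofactors goes back to [3, 15]. The determinant $a\sigma(\tilde a)-\tilde a\sigma(a)$ is used in [11, 13] with a modulus large enough to force it to vanish. We instead average over the modulus, and for $\delta\ne0$ we use a three-point determinant.

### Conventions

The letters $p,\ell$ denote primes, and $a\parallel n$ means that $a\mid n$ and $\gcd(a,n/a)=1$. Put $L=L(x)$ and $X=x\log x$, with $x$ large. We use three standard facts.

* The divisor bound: $\tau(m)\le\exp(O(\log x/\log_2x))=L^{o(1)}$ for $m\le x^{O(1)}$.
* If $f(m)\le x$, then $\varphi(m)\le m\le\sigma(m)\le\varphi(m)\log x$. In particular $m\le X$.
* The large sieve [5, Theorem 7.13], in which the star restricts to primitive characters:
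$$\sum_{d\le R}\ \sum_{\chi\bmod d}^{*}\Big|\sum_{m\le M}c_m\chi(m)\Big|^2\le(R^2+M)\sum_{m\le M}|c_m|^2.\tag{2}$$

## 2. Rankin's trick

**Lemma 4.** *Let $\psi$ be completely multiplicative, with $0\le\psi(\ell)\le\ell^{1/4}$ and $\sum_\ell\psi(\ell)/\ell\le\frac12\log_2x$. Then*
$$\sum_{v\ge1}\frac{r(v)\psi(v)}v\le\exp\big(O(\sqrt{\log x})\big)=L^{o(1)}.$$

*Proof.* The sum equals $\sum_n\psi(f(n))/f(n)$. By its Euler product, this is at most
$$\exp\Big(\sum_p\sum_{e\ge1}\frac{\psi(f(p^e))}{f(p^e)}\Big).$$
Since $f(p^e)\ge p^e/2$, the terms with $e\ge2$ are at most $2p^{-3e/4}$ and contribute $O(1)$. The numbers $f(p)$ are distinct, so the terms with $e=1$ contribute at most
$$\sum_{d\ge1}\frac{\psi(d)}d=\prod_\ell\Big(1-\frac{\psi(\ell)}\ell\Big)^{-1}\ll\exp\Big(\sum_\ell\frac{\psi(\ell)}\ell\Big)\le\sqrt{\log x}.\qquad∎$$

In Sections 2 and 3, fix $0<\theta\le1/100$ and put
$$y=(\log x)^{1/(1-\theta)},\qquad \eta=(1-2\theta)\frac{\log_3x}{\log_2x}.$$
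Then $x^\eta=L^{1-2\theta}$ and $y^\eta\le(\log_2x)^{1-\theta}$. Hence
$$\sum_{\ell\le y}\ell^{\eta-1}\ll(\log_2x)^{1-\theta}\log_3x=o(\log_2x).\tag{3}$$
Let $v^\sharp$ be the largest divisor of $v$ composed of primes greater than $y$. Let $r_4=r*r*r*r$ be the fourfold Dirichlet convolution.

**Lemma 5.** *Uniformly for $v\le x$,*
$$r(v)/v\le v^{-\eta}(v^\sharp)^{-\theta/2}L^{o(1)}.\tag{4}$$
*Moreover,*
$$\sum_{v\le x,\ v^\sharp\le x^\theta}r_4(v)\le xL^{-1+4\theta+o(1)}.\tag{5}$$

*Proof.* In both parts take $\psi(\ell)=\ell^\eta$ for $\ell\le y$.

For (4), when $\ell>y$ take $\psi(\ell)=\ell^\theta$ if $\ell\mid v$, and $\psi(\ell)=0$ otherwise. These primes contribute $O(y^{\theta-1}\log x)=O(1)$ to $\sum\psi(\ell)/\ell$. By (3), Lemma 4 applies. Keep only the term $v$, and note that $\psi(v)=v^\eta(v^\sharp)^{\theta-\eta}$.

For (5), take $\psi(\ell)=\ell^{-\eta}$ when $\ell>y$. These primes contribute at most $\log\zeta(1+\eta)\ll\log_3x$, so Lemma 4 applies again. Taking fourth powers gives $\sum_vr_4(v)\psi(v)/v\le L^{o(1)}$. For each $v$ in (5),
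$$v/\psi(v)=v^{1-\eta}(v^\sharp)^{2\eta}\le x^{1-(1-2\theta)\eta}\le xL^{-1+4\theta}.\qquad∎$$

## 3. Counting inside one fibre

**Proposition 6.** *Uniformly for $x^{3/4}\le v\le x$, integers $c$ with $0<|c|\le2x$, and either choice of sign,*
$$\#\{(n,n'):f(n)=f(n')=v,\ n\pm n'=c\}\le r_4(v)L^{-1/2+7\theta+o(1)}+x^{1-\theta/2+o(1)}.$$

*Proof.* Each of $n,n'$ determines the other. We first discard the pairs in which either member is of one of the following two kinds.

The first kind has a factor $p^e\parallel n$ with $f(p^e)>x^\theta$. Since $f(p^e)\mid v$, there are $O(\tau(v)\log x)$ possible prime powers, each larger than $x^\theta/2$. This accounts for at most $x^{1-\theta+o(1)}$ integers.

The second kind has $n_0>x^\theta$, where $n_0$ is the largest divisor of $n$ composed of primes dividing $c$. The number of these is at most
$$Xx^{-\theta/2}\prod_{\ell\mid c}(1-\ell^{-1/2})^{-1}\le Xx^{-\theta/2}\tau(|c|)^2=x^{1-\theta/2+o(1)}.$$

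For each remaining $n$ we have $f(n/n_0)>x^{1/2}$. Collecting prime powers of $n/n_0$ greedily, we write $n=a_1a_2a_3a_4$ with pairwise coprime factors and $\gcd(a_1a_2a_3,c)=1$, so that the numbers $v_i=f(a_i)$ satisfy
$$x^\theta<v_1,v_2\le x^{2\theta},\qquad x^{1/2-6\theta}<v_3\le x^{1/2-5\theta}.$$
Factor $n'=a_1'a_2'a_3'a_4'$ in the same way, with $v_i'=f(a_i')$. There are at most $\tau(v)^6=L^{o(1)}$ choices for all the $v_i$ and $v_i'$, so we may fix them.

Put $\mu_i=r(v_i)/v_i$ and $\mu_i'=r(v_i')/v_i'$. Interchanging $n$ and $n'$ changes at most the sign of $c$. So we may assume that
$$\mu_1\mu_2\ge\mu_1'\mu_2'.\tag{6}$$

Let $\mathcal Q$ be the set of products $q=a_1'a_2'a_3'$ that occur. Each is coprime to $c$ and at most $Q=x^{1/2-\theta}\log x$. Also
$$\sum_{q\in\mathcal Q}\frac{\tau(q)}{\varphi(q)}\le\mu_1'\mu_2'\mu_3'L^{o(1)}.\tag{7}$$

Each pair being counted has $a_1a_2a_3a_4\equiv c\pmod q$ for some $q\in\mathcal Q$. Detect this congruence with characters, and write $q=de$, where $d$ is the conductor. The number of pairs is at most
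$$\sum_{\substack{d,e\\de\in\mathcal Q}}\frac1{\varphi(de)}\sum_{\chi\bmod d}^{*}\ \prod_{i=1}^4|F_{i,e}(\chi)|,\qquad
F_{i,e}(\chi)=\sum_{\substack{f(a)=v_i\\ \gcd(a,e)=1}}\chi(a).\tag{8}$$

*Conductors $d\le x^{\theta/2}$.* For each $e$, Cauchy–Schwarz and (2) give
$$\sum_{d\le x^{\theta/2}}\ \sum_{\chi\bmod d}^{*}|F_{1,e}(\chi)F_{2,e}(\chi)|\ll(\log x)\sqrt{v_1r(v_1)v_2r(v_2)}=\frac{r(v_1)r(v_2)\log x}{\sqrt{\mu_1\mu_2}}.$$
Bound $|F_{3,e}F_{4,e}|$ by $r(v_3)r(v_4)$. Bound $1/\varphi(de)$ by $\sum_{q\in\mathcal Q,\,e\mid q}1/\varphi(q)$, whose sum over $e$ is the left side of (7). By (6), these conductors contribute at most
$$L^{o(1)}\frac{\mu_1'\mu_2'\mu_3'}{\sqrt{\mu_1\mu_2}}\prod_{i=1}^4r(v_i)\le L^{o(1)}\sqrt{\mu_1'\mu_2'}\,\mu_3'\,r_4(v).$$
By (4), we have $\mu_1',\mu_2'\le L^{o(1)}$ and $\mu_3'\le x^{-(1/2-6\theta)\eta}L^{o(1)}\le L^{-1/2+7\theta+o(1)}$. This gives the first term of the proposition.

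*Conductors $R<d\le2R$, where $x^{\theta/2}\le R\le Q$.* The sum $F_{1,e}$ has length at most $M=v_1\log x$. The product $F_{2,e}F_{3,e}F_{4,e}$ has length at most $N=(v/v_1)\log^3x$ and coefficients at most $x^{o(1)}$. We have $M,N\le x^{1-\theta+o(1)}$ and $MN\le x^{1+o(1)}$.

Use $1/\varphi(de)\le(\log x)/(Re)$, apply Cauchy–Schwarz and (2), and sum over $e\le Q$. The contribution to (8) is at most
$$x^{o(1)}\sqrt{MN}\Big(R+\sqrt M+\sqrt N+\frac{\sqrt{MN}}R\Big)\le x^{1-\theta/2+o(1)}.$$
Summing over $O(\log x)$ dyadic ranges completes the proof. ∎

**Proof of Theorem 1, assuming Theorem 3.** If $n\le x$ then $v\le X$, and $L(X)=L^{1+o(1)}$. So it suffices to count sporadic solutions with $v\le x$.

Put $\varepsilon=\theta^2/4$ and $\mathcal V=\{v\le x:r(v)>x^{1-\varepsilon}\}$. Then $\#\mathcal V\le x^\varepsilon\log x$. By (4), each $v\in\mathcal V$ has $v\ge x^{3/4}$ and $v^\sharp\le x^{\theta/2+o(1)}\le x^\theta$.

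For $v\notin\mathcal V$ use Theorem 3. For $v\in\mathcal V$ use Proposition 6, with $n+n'=v-\delta$ or $n-n'=\pm k$, and then sum using (5). The total is at most
$$O(x^{1-\gamma})+x^{1-\theta/2+\varepsilon+o(1)}+xL^{-3/2+11\theta+o(1)}.$$
Since $\theta$ can be arbitrarily small, the theorem follows. ∎

## 4. Theorem 3: the entropy framework

Suppose Theorem 3 fails for some $\varepsilon>0$. Then, along a sequence $x\to\infty$, there is a set $\Omega$ of $x^{1-o(1)}$ sporadic solutions with $v\le x$ and $r(v)\le x^{1-\varepsilon}$. We will derive a contradiction.

A *refinement* means passing to a subsequence of $x$ and replacing $\Omega$ by a subset that still has $x^{1-o(1)}$ elements. We make only finitely many refinements. For (S), first refine so that $n'-n$ is constant. Now, for both equations, each of $n,n'$ determines the solution.

### Removing inconvenient primes

**Lemma 7.** *Let $g(n)$ be the product of the primes $\ell\parallel n$ that divide $f(n)$. Uniformly for $T\ge1$, at most $x^{1+o(1)}T^{-1/4}$ integers $n\le X$ have either $g(n)>T$ or squarefull part greater than $T$.*

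For sharper results on $\gcd(n,\sigma(n))$, see [9].

*Proof.* The squarefull part exceeds $T$ for $O(XT^{-1/2})$ integers. Now suppose $g(n)>T$. Each $\ell\mid g(n)$ divides $f(p^e)$ for some $p^e\parallel n$, and $p\neq\ell$ because $\ell\nmid f(\ell)$.

Form $n=ab$ by assigning each exact prime power of $n$ to $a$ or $b$, independently and with equal probabilities. Each $\ell\mid g(n)$ divides $\gcd(a,f(b))$ with probability at least $1/4$. So some factorization has $\gcd(a,f(b))>T^{1/4}$. The number of such $n$ is at most $\sum_{b\le X}\tau(f(b))X/(bT^{1/4})$. ∎

Let $K=\max(1,|\delta|)$ for (A), and $K=k$ for (S). Let $n_*$ be the product of the primes $\ell\parallel n$ with $\ell\nmid Kv$, and define $n_*'$ in the same way. By Lemma 7 with a suitable $T=x^{o(1)}$, we may refine so that $n/n_*$ and $n'/n_*'$ are $x^{o(1)}$ throughout $\Omega$.

A *variable* is a function on $\Omega$, viewed as a random variable under the uniform measure. A *piece* of $n$ is a variable that divides $n_*$, and similarly for $n'$. Pieces are squarefree unitary divisors, and they are coprime to $Kv$.

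### Exponents and entropy

Let $Y$ be an integer variable with $1\le Y\le x^{O(1)}$. Dyadic pigeonholing gives a refinement after which
$$Y=x^{\lambda(Y)+o(1)}\quad\text{uniformly on }\Omega,$$
for a constant $\lambda(Y)\ge0$, the *exponent* of $Y$. Whenever we write $\lambda(Y)$, this refinement is understood. For a variable $a$ with $a\parallel n$ or $a\parallel n'$, define
$$\rho(a)=\lambda\big(r(f(a))\big),\qquad\kappa(a)=\lambda(a)-\rho(a).$$
Our hypotheses give
$$\lambda(n)=\lambda(n')=1,\qquad\rho(n)=\rho(n'),\qquad\kappa(n)\ge\varepsilon.\tag{9}$$

Later refinements preserve exponents but may change entropies. Within each step below, all refinements are therefore made before any entropy is computed.

Let $H$ and $I$ denote Shannon entropy and mutual information, both divided by $\log x$. Write $U\lesssim V$ for $U\le V+o(1)$, and $U\approx V$ for $U=V+o(1)$. Say that $Z$ *fixes* $Y$ if $H(Y\mid Z)\approx0$. We use the following five facts, which hold equally with $n$ and $n'$ interchanged.

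**(E1)** If each value of $Z$ allows at most $x^{t+o(1)}$ values of $Y$, then $H(Y\mid Z)\lesssim t$. In particular $H(Y)\lesssim\lambda(Y)$. By the divisor bound, a nonzero integer variable of size at most $x^{O(1)}$ fixes every variable that divides it.

**(E2)** If $a_1\cdots a_j\mid n$ with $j$ fixed, then $H(a_1,\dots,a_j)\approx\sum_i\lambda(a_i)$. Indeed, the $a_i$ and their cofactor together determine $n$, which has entropy $1+o(1)$, while their exponents sum to $1$. So the $a_i$ are independent up to $o(1)$. By subadditivity of conditional entropy, it follows that for any variable $Z$,
$$\sum_iI(Z;a_i)\lesssim I(Z;a_1,\dots,a_j)\le H(Z).$$

**(E3)** If $n=ab$, then for any variable $Z$,
$$H(a\mid b,Z)\approx\lambda(a)-H(Z\mid b).$$
This holds because $H(a,b,Z)\approx1$ and $H(b)\approx\lambda(b)$.

**(E4)** If $a\parallel n$, then $f(a)$ takes at most $x^{\kappa(a)+o(1)}$ values, and
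$$H(f(a))\approx\kappa(a),\qquad H(a\mid f(a))\approx\rho(a).$$
Indeed, the fibres over the values of $f(a)$ are disjoint subsets of $[1,x^{\lambda(a)+o(1)}]$, each of size $x^{\rho(a)+o(1)}$. This gives the count and both upper bounds. The two entropies sum to $H(a)\approx\lambda(a)$, so both bounds are attained.

Consequently $\kappa$ and $\rho$ are nonnegative. They are also additive over coprime factorizations $a=a_1a_2$, because $f(a)$ and $(f(a_1),f(a_2))$ fix each other and $I(a_1;a_2)\approx0$.

**(E5)** If $a\parallel n$ and $q\parallel n'$, then each of $a,q$ fixes $d=\gcd(f(a),f(q))$. Hence $H(d)\lesssim I(a;q)$.

Moreover, if $n_*'=q_1\cdots q_j$ with $j$ fixed, then $f(a)$ divides $f(n'/n_*')\prod_i\gcd(f(a),f(q_i))$. The first factor is $x^{o(1)}$, so
$$\kappa(a)\lesssim\sum_iI(a;q_i).$$

We also need a consequence of Jensen's inequality. For any positive function $N$ on the values of a variable $Z$,
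$$H(Z)+\frac{\mathbb E\log N(Z)}{\log x}\le\frac{\log\sum_zN(z)}{\log x}.\tag{10}$$

**Lemma 8.** *Let $Y,W$ be variables, and let $q\le x^{O(1)}$ be a positive integer variable. For each value $z$ of $Y$, let $S(z)$ be a set of size at most $x^{t+o(1)}$. For $\tilde z\in S(z)$, let $D(z,\tilde z)$ be an integer of size at most $x^{O(1)}$, nonzero when $\tilde z\ne z$.*

*Suppose that whenever two elements of $\Omega$ have the same $(q,W)$ and have $Y$-values $z,\tilde z$, we have $\tilde z\in S(z)$ and $q\mid D(z,\tilde z)$. Then*
$$H(Y\mid q,W)+H(q\mid Y)\lesssim\max(t,\lambda(q)).$$

*Proof.* Let $N(z,q)=\#\{\tilde z\in S(z):q\mid D(z,\tilde z)\}$. Given $(q,W)$, the number of possible values of $Y$ is at most $N(z,q)$, for each possible value $z$. Hence
$$H(Y\mid q,W)\le\mathbb E\log N(Y,q)/\log x.$$
For each $z$, separate the term $\tilde z=z$ and apply the divisor bound to the others. This gives
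$$\sum_qN(z,q)\le x^{\lambda(q)+o(1)}+x^{t+o(1)},$$
where $q$ runs over its possible values. Apply (10) to $q$ conditionally on $Y=z$, and average over $z$. ∎

## 5. There are no large prime factors

**Proposition 9.** *After a refinement, all prime factors of $n_*n_*'$ are $x^{o(1)}$.*

*Proof.* Suppose instead that the largest prime factor of $n_*n_*'$ has exponent $\alpha>0$.

List the primes of $n_*$ in decreasing order as $p_1,p_2,\dots$, padding with $1$'s. Assign exponents to the first $\lfloor1/\alpha\rfloor+1$ of them. These exponents sum to at most $1$. So for some $j\ge0$, the primes $p_1,\dots,p_j$ have exponent $\alpha$ and $\lambda(p_{j+1})<\alpha$. Put $P=p_1\cdots p_j$ and $n=Pm$. Define $P'=p_1'\cdots p'_{j'}$ and $n'=P'm'$ in the same way.

There is $\beta$ with $0<\beta<\alpha$ such that all primes of $n_*/P$ and $n_*'/P'$ are at most $x^\beta$. In each of these two numbers, repeatedly merge two factors whose product is at most $x^\beta$. This writes each as a product of a bounded number of pieces of size at most $x^\beta$.

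The solutions are sporadic, so (1) shows that for all $i\le j$ and $l\le j'$,
$$(n/p_i,\ n'/p_l')\ \text{ determines the solution.}\tag{11}$$

**Step 1. Let $p=p_i$ with $i\le j$, and let $q$ be a piece of $n'$ with $\lambda(q)<\alpha$. Then $d=\gcd(f(p),f(q))$ has exponent $0$.**

Put $b=n/p$. Then $n'=Up+V$, where $U,V$ depend only on $b$. For (A) they are $U=\sigma(b)-b$ and $V=\sigma(b)-\delta$. For (S) they are $U=b$ and $V=\pm k$. We have $U\ne0$, since otherwise $b=1$ and $n'=1-\delta$ is bounded.

Let $q_1=q/\gcd(q,U)$, which is coprime to $U$ because $q$ is squarefree. Since $b$ fixes $\gcd(q,U)$, the pair $(b,q_1)$ fixes $q$ and hence $d$. We have
$$Up\equiv-V\pmod{q_1},\qquad p\equiv-\xi\pmod d.$$
The two moduli are coprime because $d\mid v$. Therefore, by (E2) and (E1),
$$\alpha-\lambda(q_1)\lesssim H(p\mid b,q_1)\approx H(p\mid b,q_1,d)\lesssim\max\big(0,\alpha-\lambda(q_1)-\lambda(d)\big).$$
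The left side is positive, so $\lambda(d)=0$.

**Step 2. We may assume that $f(P)/f(P')$ is constant on $\Omega$.**

By Step 1, $g=\gcd(f(P),f(m'))$ is $x^{o(1)}$. Since $f(P)\mid f(P')f(m')$, we have $f(P)\mid gf(P')$. The symmetric statement also holds. So the fraction
$$f(P)/f(P')=f(m')/f(m)$$
has reduced numerator and denominator $x^{o(1)}$, and we refine to make it constant.

In particular $j=j'\ge1$. Also $P'$ fixes each $p_i$ with $i\le j$, because $P'$ determines $f(P)$ and $p_i+\xi\mid f(P)$.

**Step 3. We may assume that $p_1\nmid P'$.**

For (S) this holds because $p_1\nmid k$. For (A), suppose after refinement that $p_1\mid P'$ throughout $\Omega$. Then $p_1\mid v-\delta$, so $p_1\mid\sigma(b)-\delta$, where $b=n/p_1$.

Refine so that $\sigma(b)-\delta$ is never zero or always zero. In the first case $b$ fixes $p_1$, contrary to (E2). In the second case $\sigma(n/p_1)=\sigma(n'/p_1)=\delta$. Both cofactors are then bounded, so (11) gives $\#\Omega=O(1)$, which is false.

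**Step 4. We have $\rho(m')=0$.**

The pair $W=(P',f(m'))$ determines $v$. Modulo $p_1$, the number $P'm'$ is congruent to $v-\delta$ for (A), and to the constant $n'-n$ for (S). By Step 3, $(p_1,W)$ therefore determines $m'$ modulo $p_1$.

Apply Lemma 8 with $Y=m'$, $q=p_1$, $S(z)=f^{-1}(f(z))$ and $D(z,\tilde z)=z-\tilde z$. It gives
$$H(m'\mid p_1,P',f(m'))+H(p_1\mid m')\lesssim\max(\rho(m'),\alpha).$$
Now $P'$ fixes $p_1$, and $I(P';m')\approx0$. So by (E2) and (E4), the left side is $\rho(m')+\alpha+o(1)$. As $\alpha>0$, this forces $\rho(m')=0$.

**Step 5. Contradiction.**

Since $f(p_1)\mid gf(P')$, there is $l\le j$ for which $d=\gcd(f(p_1),f(p_l'))$ has $\lambda(d)>0$. Put $Z=f(P)/d$. By Step 2, $Z$ determines $Z'=f(P')/d$.

We have $f(p_i)\mid Z$ for $2\le i\le j$, and $f(p_i')\mid Z'$ for $i\le j$ with $i\ne l$. So $Z$ fixes $P/p_1$ and $P'/p_l'$. Also $m$ determines $f(m')$, which fixes $m'$ by Step 4 and (E4).

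Thus $(Z,m)$ fixes $(n/p_1,n'/p_l')$. By (11),
$$1\lesssim H(Z,m)\lesssim\lambda(Z)+\lambda(m)=1-\lambda(d),$$
a contradiction. ∎

By Proposition 9, any piece can now be split greedily into a fixed number of pieces with any prescribed exponents of the correct sum.

## 6. Completion of the proof of Theorem 3

### 6.1. Equation (S), and equation (A) with $\delta=0$

Write $n_*=a_1a_2a_3$ and $n_*'=q_1q_2q_3$, with all six pieces of exponent $1/3$. Let $a$ be one of the $a_i$, let $b=n/a$, and let $q$ be one of the $q_l$. Consider two solutions with the same $(b,q)$, in which $a$ takes the values $z$ and $\tilde z$.

* For (S), $q\mid b(z-\tilde z)$. Also $\gcd(q,b)=1$, because $\gcd(n,n')\mid k$. So $q$ divides $D=z-\tilde z$.
* For (A), $q$ divides both $\sigma(z)\sigma(b)-zb$ and $\sigma(\tilde z)\sigma(b)-\tilde zb$, and $q$ is coprime to $\sigma(b)$. So $q$ divides $D=z\sigma(\tilde z)-\tilde z\sigma(z)$. Pieces are coprime to $v$, so the fractions $\sigma(z)/z$ and $\sigma(\tilde z)/\tilde z$ are reduced. Hence $D\ne0$ for $z\neq\tilde z$.

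Apply Lemma 8 with $Y=a$, $W=b$, and $S(z)$ the set of all values of $a$. It gives
$$H(a\mid b,q)+H(q\mid a)\lesssim\tfrac13.$$
By (E3), this says $H(q\mid a)\lesssim H(q\mid b)$, or equivalently $I(q;b)\lesssim I(q;a)$.

Take $a=a_1$. Then $b$ fixes $a_2$ and $a_3$, so (E2) gives
$$I(q;a_2)+I(q;a_3)\lesssim I(q;a_1).$$
Adding this to its two cyclic permutations shows that $I(q_l;a_i)\approx0$ for all $i,l$. By (E5), each $\kappa(a_i)$ is zero. By additivity $\kappa(n)=0$, contradicting (9).

### 6.2. Equation (A) with $\delta\ne0$

For a piece $q$ of $n'$ and a variable $b\parallel n$, write
$$\langle b\rangle=(b\bmod q,\ \sigma(b)\bmod q).$$

**Lemma 10.** *Let $a$ be a piece of $n$ with $\kappa(a)>0$, and put $b=n/a$. Let $q$ be a piece of $n'$ with $\lambda(q)\le\kappa(a)/8$. Then*
$$\lambda(q)+H(\langle b\rangle\mid q)\lesssim3H(q\mid b).$$

*Proof.* Let $\mathcal A$ be the set of values of $a$. Put $A=x^{\lambda(a)}$ and $\kappa=\kappa(a)\le\lambda(a)$.

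We first show that every real line contains at most $Ax^{-\kappa/4+o(1)}$ of the points $(z,\sigma(z))$ with $z\in\mathcal A$. A vertical line contains at most one. So does a line through the origin, since $\gcd(z,\sigma(z))=1$. A horizontal line contains at most $x^{\rho(a)+o(1)}=Ax^{-\kappa+o(1)}$.

Any other line imposes a condition $\sigma(z)=sz+t$ with $st\ne0$. By Proposition 9, each $z\in\mathcal A$ is a product $z_1z_2$ of coprime integers $z_1,z_2\le B$, where $B=A^{1/2}x^{o(1)}$. The condition says that the point $(z_1,\sigma(z_1))$ lies on the line with slope $sz_2/\sigma(z_2)$ and intercept $t/\sigma(z_2)$. The ratio of slope to intercept determines $z_2$, so these lines are distinct. By Cauchy–Schwarz, $B$ points and $B$ lines have $O(B^{3/2})$ incidences. Since $A^{3/4}\le Ax^{-\kappa/4}$, the claim follows.

Consequently, at most $A^3x^{-\kappa/4+o(1)}$ triples $(z_1,z_2,z_3)\in\mathcal A^3$ have $\Delta=0$, where
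$$\Delta=(z_2-z_1)(\sigma(z_3)-\sigma(z_1))-(z_3-z_1)(\sigma(z_2)-\sigma(z_1)).$$

Let $Q=x^{\lambda(q)+o(1)}$ be the largest value of $q$. For each modulus $h\le Q$ and residues $s,t\bmod h$, put
$$N(h,s,t)=\#\{z\in\mathcal A:\sigma(z)\equiv sz+t\pmod h\}.$$
We claim that
$$\sum_{h\le Q}\ \sum_{s,t\bmod h}N(h,s,t)^3\le A^3x^{o(1)}.\tag{12}$$

Expand the cube. For a given triple and modulus $h$, no pair $(s,t)$ is counted unless $h\mid\Delta$. In that case at most $e=\gcd(h,z_2-z_1,z_3-z_1)$ pairs are counted.

The triples with $\Delta=0$ therefore contribute at most $Q^2A^3x^{-\kappa/4+o(1)}\le A^3x^{o(1)}$. Every other triple allows only $x^{o(1)}$ moduli $h$. For each $e\le Q$, at most $A^3x^{o(1)}/e^2$ triples have $z_1\equiv z_2\equiv z_3\pmod e$. So these triples contribute at most $A^3x^{o(1)}\sum_{e\le Q}1/e$. This proves (12).

On $\Omega$ we have $q\mid n'=\sigma(a)\sigma(b)-ab-\delta$. Hence
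$$\sigma(a)\equiv sa+t\pmod q,\qquad\text{where } s\equiv b\,\sigma(b)^{-1},\quad t\equiv\delta\,\sigma(b)^{-1}.$$
Since $\gcd(q,\delta v)=1$, the variables $Z=(q,s,t)$ and $(q,\langle b\rangle)$ determine each other. Also
$$H(a\mid b,q)\le H(a\mid Z)\le\mathbb E\log N(Z)/\log x.$$
Applying (10) to $N^3$ and using (12), we get
$$H(q,\langle b\rangle)+3H(a\mid b,q)\lesssim3\lambda(a).$$
The lemma follows from (E3) and $H(q)\approx\lambda(q)$. ∎

Recall that $\kappa$ is additive and $0\le\kappa\le\lambda$. So if $n_*$ is split into $J$ pieces of exponent $1/J$, at least $J\kappa(n)$ of them have $\kappa>0$.

**Step 1. Every piece $q$ of $n'$ with $\lambda(q)>0$ has $\rho(q)>0$.**

Suppose $\rho(q)=0$. Choose pairwise coprime pieces $a_1,\dots,a_4$ of $n$ with $\kappa(a_i)>0$. Replace $q$ by a divisor with $0<\lambda(q)\le\min_i\kappa(a_i)/8$. By additivity we still have $\rho(q)=0$, so $\sigma(q)$ fixes $q$.

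Put $b_i=n/a_i$ and $d_i=\gcd(\sigma(q),\sigma(a_i))$. Then $\sigma(q)\mid d_i\sigma(b_i)$, so by (E5),
$$H(q\mid b_i)\lesssim H(d_i)\lesssim I(q;a_i).$$
Lemma 10 now gives $\lambda(q)\lesssim3I(q;a_i)$ for each $i$. Summing and using (E2) gives $4\lambda(q)\le3\lambda(q)$, a contradiction.

**Step 2. We have $\rho(n)>0$, and $g=\gcd(n_*',n)$ has exponent $0$.**

The first assertion follows from Step 1 with $q=n_*'$, since $\rho(n)=\rho(n')$.

For the second, $g$ divides $n+n'=v-\delta$, so $v$ fixes $g$. By (E4) and (E2),
$$\rho(g)\approx H(g\mid\sigma(g))\approx H(g\mid\sigma(g),n'/g)\le H(g\mid v)\approx0.$$
Since $g$ is a piece of $n'$, Step 1 gives $\lambda(g)=0$.

**Step 3. Contradiction.**

Choose $J$ with $2/J<\min(\kappa(n),\rho(n))$, and split $n_*$ into $J$ pieces of exponent $1/J$. Pick two of them, $a$ and $u$, with $\kappa(a),\kappa(u)>0$. Write
$$n=auw,\qquad b=uw.$$
By additivity, $\kappa(w)>0$ and $\rho(w)>0$.

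Split $n_*'/g$ into a fixed number of pieces, each of exponent at most $\min(\kappa(a)/8,\kappa(w),\rho(w))$. Let $q$ be any one of them. It is coprime to both $n$ and $v$.

Apply Lemma 8 twice, each time with $D(z,\tilde z)=z-\tilde z$. First take $Y=\sigma(w)$ and $W=\langle w\rangle$, with $S(z)$ the set of all values of $\sigma(w)$. Then take $Y=w$ and $W=(\langle w\rangle,\sigma(w))$, with $S(z)=\sigma^{-1}(\sigma(z))$. By (E4), we obtain
$$H(\sigma(w)\mid q,\langle w\rangle)+H(q\mid\sigma(w))\lesssim\kappa(w),$$
$$H(w\mid q,\langle w\rangle,\sigma(w))+H(q\mid w)\lesssim\rho(w).$$
Since $b$ fixes $w$, both $H(q\mid\sigma(w))$ and $H(q\mid w)$ are at least $H(q\mid b)-o(1)$. Adding the two inequalities gives
$$H(w\mid q,\langle w\rangle)\lesssim\lambda(w)-2H(q\mid b).\tag{13}$$

Both $u$ and $\sigma(u)$ are invertible modulo $q$, so $(u,q,\langle b\rangle)$ determines $\langle w\rangle$. By Lemma 10 and (13),
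$$H(w\mid u,q)\le H(\langle b\rangle\mid q)+H(w\mid q,\langle w\rangle)\lesssim\lambda(w)+H(q\mid b)-\lambda(q).$$
On the other hand, $b$ and $(u,w)$ fix each other, so (E2) gives
$$H(w\mid u,q)\approx H(b,q)-H(u,q)\approx\lambda(w)+H(q\mid b)-H(q\mid u).$$
Comparing the two shows that $\lambda(q)\lesssim H(q\mid u)$. That is, $I(u;q)\approx0$.

This holds for each of the pieces $q$ of $n_*'/g$. Also $I(u;g)\approx0$, because $\lambda(g)=0$. By (E5), $\kappa(u)=0$, contrary to the choice of $u$.

Every case leads to a contradiction. This proves Theorem 3, and with it Theorem 1. ∎
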